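\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Metric removability in Liouville quantum gravity]{The metric removability of geodesics and rectifiable curves in Liouville quantum gravity}
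\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatia showed that a geodesic in the directed landscape is not metrically removable, and asked what happens in Liouville quantum gravity (LQG). We prove that the answer is the opposite for every $\gamma\in(0,2]$: each geodesic can be approximated in length by paths lying strictly on either prescribed side of it. More generally, almost surely, every compact connected set of finite LQG length is metrically removable, and all distances can be approximated by paths spending no time in any given set of $\sigma$-finite length. These sets may depend arbitrarily on the field. For $\gamma<2$ we show that this is sharp in terms of dimension: a single set of Hausdorff dimension one carries all the length of every path of finite length. As an application, distances in a uniform quadrangulation with $n$ faces are asymptotically unaffected when an adversary slows down $O(n^{1/4})$ edges by a bounded factor.
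\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Liouville quantum gravity ($\gamma$-LQG) is a family of random geometries on the plane, indexed by $\gamma\in(0,2]$, which is meant to describe large random planar maps. Formally, it is the surface with metric tensor $e^{\gamma h}(dx^2+dy^2)$, where $h$ is a Gaussian free field (GFF). Its distance function $D=D_h$ was constructed in \cite{DDDF20,GM21} for $\gamma<2$ and in \cite{DG23} for $\gamma=2$. The value $\gamma=\sqrt{8/3}$ gives the geometry of the Brownian map \cite{LG13,Mie13,MS21}. In this paper $h$ is a whole-plane GFF, and lengths, Hausdorff measures $\cH^s$ and dimensions always refer to $D$.

Geodesics for $D$ exist between all pairs of points, and they merge with one another \cite{GM20b,MQ20b,BK25}. Long distance travel is thus funnelled into a sparse network of highways, and one might expect a detour to be costly if a highway is closed. This is what happens in the directed landscape \cite{DOV22}, the central random geometry of the Kardar--Parisi--Zhang class. Call a curve \emph{metrically removable} if all distances can be recovered by gluing together paths that avoid it. Bhatia \cite{Bha24} proved that in the directed landscape an interface is metrically removable and a geodesic is not. The reason for the latter is that two disjoint paths cannot both be nearly optimal \cite{DZ21}. His paper ends with the following problem.

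\begin{question}[{\cite[Section 7]{Bha24}}]
\label{q:main}
Does metric removability hold for the geodesics of $\gamma$-LQG?
\end{question}

Our first result says that it does, and that a single side of the geodesic is already enough.

\begin{theorem}
\label{thm:1}
Fix $\gamma\in(0,2]$. Almost surely, for every geodesic $P$, each of its two sides and every $\eps>0$, there is a path of length at most $\len(P)+\eps$ which has the same endpoints as $P$ and otherwise lies strictly on that side. Moreover, for all $z,w\in\CC$, the distance $D(z,w)$ is the infimum of the lengths of paths from $z$ to $w$ meeting $P$ in at most two points. In particular, every geodesic is metrically removable.
\end{theorem}

So there are no bottlenecks for nearly optimal paths in LQG. This leads to a much more general statement, in which the set to be removed may be chosen after looking at the field. We call a set \emph{negligible} if all distances can be approximated by paths that spend zero length in it.

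\begin{theorem}
\label{thm:2}
Fix $\gamma\in(0,2]$. The following hold almost surely.
\begin{enumerate}
\item For all $z\neq w$ and $\eps>0$, there are uncountably many pairwise disjoint paths of length at most $D(z,w)+\eps$ which start within distance $\eps$ of $z$ and end within distance $\eps$ of $w$.
\item Every set of $\sigma$-finite $\cH^1$ measure is negligible.
\item Every compact connected set of finite $\cH^1$ measure is metrically removable.
\end{enumerate}
\end{theorem}

For $\gamma<2$, the union of the interiors of all geodesics is covered by countably many geodesics (see Section \ref{sec:metric}). By (2), one can travel at nearly optimal speed while spending no time at all on the highway network.

In the Euclidean plane, every set of zero area is negligible. Our next result shows that in LQG one cannot go even as far as sets of dimension one.

\begin{theorem}
\label{thm:3}
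Fix $\gamma\in(0,2)$. The following hold almost surely.
\begin{enumerate}
\item There is a Borel set $N\subseteq\CC$ of Hausdorff dimension one such that $\cH^1(Q\setminus N)=0$ for every path $Q$ of finite length.
\item For every $\theta>0$ there is a compact set of dimension at most $1+\theta$ which is neither negligible nor metrically removable.
\end{enumerate}
\end{theorem}

Together, Theorems \ref{thm:2} and \ref{thm:3} say that length in LQG lives on a set of dimension one, but on no set of $\sigma$-finite length. For comparison, the whole space has dimension $d_\gamma>2$. Finally, we give a consequence for random planar maps.

\begin{theorem}
\label{thm:4}
Let $d_n$ be the graph distance on a uniform rooted planar quadrangulation with $n$ faces. Fix $k\in\NN$, $A>1$ and $\eps>0$. With probability tending to one as $n\to\infty$, the following hold.
\begin{enumerate}
\item For all vertices $u,v$, the balls of radius $\eps n^{1/4}$ around $u$ and $v$ are joined by $k$ vertex-disjoint paths, each of length at most $d_n(u,v)+\eps n^{1/4}$.
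\item If any set of at most $An^{1/4}$ edges is given length $A$ in place of $1$, then no distance increases by more than $\eps n^{1/4}$.
\end{enumerate}
\end{theorem}

The earlier metric gluing theorems for LQG concern curves sampled independently of the field: Gwynne and Miller \cite{GM19} treated $\mathrm{SLE}_{8/3}$ for $\gamma=\sqrt{8/3}$, and Hughes and Miller \cite{HM22} treated $\mathrm{SLE}_{\gamma^2}$ for $\gamma<2$. In those works, as for the interface in \cite{Bha24}, a typical geodesic rarely touches the curve being removed. This fails completely in Question \ref{q:main}. LQG geodesics are known to be \emph{conformally} removable \cite{MQ20a}, which does not control lengths. Strong confluence, proved in \cite{MQ20b} for the Brownian map and in \cite{BK25} for $\gamma<2$, implies that the interiors of all geodesics lie in a set of dimension one. Theorem \ref{thm:3} extends this to all paths of finite length, and its proof uses the preprint \cite{BK25}. The proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:4} do not use it.

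\subsection{Precise definitions}
The first definition below is the analogue of the one in \cite[Section 1.1]{Bha24}. A \emph{continuum} is a compact connected set.

\begin{definition}
A closed set $K\subseteq\CC$ is metrically removable if, for all $z,w\notin K$, the distance $D(z,w)$ is the infimum of $\len(Q)$ over paths $Q$ from $z$ to $w$ for which $Q\cap K$ is finite. A set $K\subseteq \CC$ is negligible if, for all $z,w\in\CC$, the same is true of the infimum over paths with $\cH^1(Q\cap K)=0$.
\end{definition}

To define the sides of a simple path $P\colon[0,T]\to\CC$, we close it up to a Jordan curve on the Riemann sphere by adding the hyperbolic geodesic of $\widehat\CC\setminus P$ from $P(T)$ to $P(0)$. We call this added arc, together with its endpoints, the \emph{closing arc}. The \emph{left side} $U(P)$ is the Jordan domain to the left of the resulting curve. The right side is the left side of the reversed path. Near an interior point of $P$, the sides do not depend on how the curve was closed up.

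\paragraph{\textbf{Notational comments}} We identify a path with its range when convenient, and its \emph{interior} is its range without the endpoints. Paths of finite length are parametrised by length unless stated otherwise. We write $B_r(z)$ for a Euclidean ball, $\diam$ for the $D$-diameter, and $D(\cdot,\cdot\,;V)$ for the infimum of lengths of paths staying in an open set $V$. A path is \emph{piecewise geodesic} if it is a concatenation of finitely many geodesics. All our events are built from Borel sets by quantifying over paths and by countable operations, so they are universally measurable.

\section{An outline of the proofs}
\label{sec:outline}

Let $P$ be a geodesic. By an $\eps$-detour we mean a path which leaves $P$ and returns to it, and which is at most $1+\eps$ times as long as the segment it replaces. Theorem \ref{thm:1} follows from two facts.
\begin{enumerate}
\item Almost every point of $P$ is bypassed by arbitrarily short $\eps$-detours on the left.
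\item Any part of $P$ can be enclosed by loops whose total length is at most a constant times its own.
\end{enumerate}
We bypass most of $P$ using (1) and the small remainder using (2). The second step relies on lengths being positive, and it has no counterpart in the directed landscape.

\subsubsection*{\textbf{Finding detours}} The field near a typical point of $P$ is singular with respect to the GFF, and we do not try to describe it. Instead we lower the field in a small tube which lies to the left of $P$ and does not touch it. We stop just before $P$ ceases to be a geodesic, at which moment there is an $\eps$-detour through the tube. This operation has bounded Cameron--Martin cost at every scale. It changes neither $P$, nor its length measure, nor the set $Z$ of times at which (1) fails. So if $Z$ had positive measure, then at a positive fraction of scales a positive fraction of $Z$ would lie next to an $\eps$-detour. This contradicts the Lebesgue density theorem.

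\subsubsection*{\textbf{Counting nearly geodesic points}} A path of finite length is almost geodesic at all small scales around almost every one of its points. By strong confluence, an almost geodesic must enter and leave a typical ball near two of a bounded number of gates. If a much smaller ball lies on an almost geodesic between two gates, then a bounded change of the field attracts the true geodesic to it. The expected total size of such balls is therefore at most a constant times the length of one geodesic. The constant does not depend on the ratio of the two scales, and iterating with a large ratio gives Theorem \ref{thm:3}.

Steering LQG geodesics with bump functions, and covering paths by annuli in which the distance around is comparable to the distance across, are techniques from \cite{MQ20a,GM20a,GM20b,GM21,DG23}. The idea of exploiting near ties at many scales goes back to the solution of the slow bond problem in \cite{BSS14}.

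\section{Preliminaries}
\label{sec:prelim}

\subsection{The LQG metric}
\label{sec:metric}
We use the following properties, in which $\xi=\xi(\gamma)$ is a positive constant.

\begin{proposition}[\cite{GM21,DFGPS20,MQ20a} for $\gamma<2$; \cite{DG23,DG24,Pfe24} for $\gamma=2$]
\label{prop:axioms}
Fix $\gamma\in(0,2]$.
\begin{enumerate}
\item Almost surely, $D_h$ is a length metric inducing the Euclidean topology, and its closed bounded sets are compact.
\item For a fixed open set $V$, the metric $D_h(\cdot,\cdot\,;V)$ is determined by $h|_V$.
\item Almost surely, for every continuous $f$, the $D_{h+f}$-length of a path is the integral of $e^{\xi f}$ against its $D_h$-length.
\item For fixed $r>0$ and $z\in\CC$, the metric $D_h(r\cdot+z,r\cdot+z)$ is a.s.\ a constant multiple of $D_{h(r\cdot+z)}$.
\item The geodesic between two fixed points is a.s.\ unique.
\end{enumerate}
\end{proposition}

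The next proposition is used only for Theorem \ref{thm:3}.

\begin{proposition}[{\cite[Theorem 1.7]{DFGPS20}, \cite{BK25}}]
\label{prop:sub}
Fix $\gamma\in(0,2)$. There is $\chi>0$ such that the following hold almost surely.
\begin{enumerate}
\item On each compact set, $D(u,v)\le C|u-v|^\chi$ for some random $C$.
\item (Strong confluence.) If geodesics $P_n$ converge uniformly to a non-constant geodesic $P$, then for any neighbourhood of the endpoints of $P$, the ranges of $P_n$ and $P$ agree outside that neighbourhood for all large $n$.
\end{enumerate}
\end{proposition}

Since the space of geodesics is separable, (2) implies that countably many geodesics cover the interiors of all of them.

The law of $h$ modulo additive constants is invariant under scaling and translation. Let $(\cdot,\cdot)_\nabla$ be the Dirichlet inner product. If $\varphi$ is smooth and compactly supported and $F\ge0$ is a function of the field modulo constants, then the Cameron--Martin formula gives
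\begin{equation}
\label{eq:CM}
\EE\big[F(h-\lambda\varphi)\one\{|(h,\varphi)_\nabla|\le A\}\big]\le e^{|\lambda|A+\lambda^2(\varphi,\varphi)_\nabla/2}\,\EE F(h).
\end{equation}

\subsection{Facts from topology and geometric measure theory}
For the following classical facts, see \cite[Section 4.4]{AT04} for (1), \cite[2.10.11]{Fed69} for (2), and \cite{Kir94} for (3). Items (4) and (5) express the unicoherence of the disc and the sphere \cite{New51}.

\begin{proposition}
\label{prop:classical}
\leavevmode
\begin{enumerate}
\item Any two points of a continuum $K$ with $\cH^1(K)<\infty$ are joined by a simple path in $K$, whose length is at most $\cH^1(K)$.
\item If $f$ is real-valued and $1$-Lipschitz and $K$ is Borel, then $\int\#(K\cap f^{-1}(s))\,ds\le\cH^1(K)$.
\item If $Q$ has finite length, then for almost every $t$ we have $D(Q(t-a),Q(t+b))=(1-o(1))(a+b)$ as $a,b\ge0$ tend to $0$.
\item Let $U$ be a Jordan domain. If a compact set $\Sigma\subseteq\overline U$ separates two points of $\partial U\setminus\Sigma$ in $\overline U$, then $\Sigma$ contains a continuum meeting both arcs of $\partial U$ between these points.
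\item Each component of the complement of a connected open subset of the sphere has connected boundary.
\end{enumerate}
\end{proposition}

\subsection{Regular annuli}
\label{sec:annuli}
To a pair $(z,r)\in\CC\times(0,\infty)$ we associate two annuli and a length scale:
\[
\An=\{r\le|x-z|\le10r\},\qquad \An'=\{r/2<|x-z|<11r\},\qquad \ell=\ell(z,r)=D(\partial B_r(z),\partial B_{2r}(z)).
\]
Given $\eta\in(0,1/10)$, fix points $x_1,\dots,x_{n_0}\in\partial B_{3r}(z)$ such that the balls $B_{\eta r}(x_j)$ cover this circle. We also fix smooth $[0,1]$-valued functions as follows. For $J\subseteq\{1,\dots,n_0\}$, the function $\varphi_J$ equals $1$ on $\bigcup_{j\in J}B_{2\eta r}(x_j)$ and is supported in $\bigcup_{j\in J}B_{3\eta r}(x_j)$. The function $\psi$ equals $1$ on $\{7r\le|x-z|\le8r\}$ and is supported in $\{6r<|x-z|<9r\}$. These choices are made for $(0,1)$ and then scaled and translated, so $n_0$ and the Dirichlet norms do not depend on $(z,r)$.

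Given also $A>1$, we call $(z,r)$ \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] For all $u,v\in\An$ we have $D(u,v;\An')\le A\ell$. If $|u-v|\le5\eta r$, then $D(u,v;\An')\le\ell/4$.
\item[(R2)] Every path in $\An$ of Euclidean diameter at least $\eta r$ has length at least $\ell/A$.
\item[(R3)] For every $j$ and all $u,v\in B_{\eta r}(x_j)$, we have $D(u,v;B_{2\eta r}(x_j))\le A\ell$.
\item[(R4)] Some loop in $\{7r<|x-z|<8r\}$ surrounds $z$ and has length at most $A\ell$.
\item[(R5)] We have $|(h,\psi)_\nabla|\le A$, and $|(h,\varphi_J)_\nabla|\le A$ for all $J$.
\end{enumerate}
By Proposition \ref{prop:axioms}, this event is determined by $h|_{\An'}$ modulo constants, and its probability does not depend on $(z,r)$. Internal metrics are continuous and positive off the diagonal. So the probability can be made as close to $1$ as we like by choosing first $\eta$ small and then $A$ large.

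Put $r_k=100^{-k}$, and let $z_k(x)$ be a point of the grid $(r_k/10)\ZZ^2$ nearest to $x$, with ties broken by a fixed rule. Thus $|x-z_k(x)|<r_k/10$.

\begin{lemma}
\label{lem:scales}
For every $\beta\in(0,1)$ there is $p<1$ with the following property. Let $E(z,r)$ be events of probability at least $p$, each determined by $h|_{\An'}$ modulo constants. Then almost surely, for all large $n$ and all $|x|\le n$, the event $E(z_k(x),r_k)$ fails for at most $\beta n$ values $k\in\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
We use \cite[Lemma 3.1]{GM20a}, which states the following. Let $0<s_1<s_2<1$, $a>0$, $b\in(0,1)$ and $\rho_{k+1}\le s_1\rho_k$. Let $F_k$ be an event determined by the field modulo constants on $\{s_1\rho_k<|x-y|<s_2\rho_k\}$. If all the $F_k$ have probability close enough to $1$, then the probability that fewer than $bn$ of $F_1,\dots,F_n$ occur is at most $Ce^{-an}$. The threshold and $C$ depend only on $s_1,s_2,a,b$.

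Let $F_k$ be the intersection of $E(z,r_k)$ over the at most $25$ points $z\in(r_k/10)\ZZ^2$ with $|z-y|\le r_k/5$. Take $\rho_k=20r_k$, $s_1=1/100$, $s_2=3/4$, $a=10$ and $b=1-\beta$. There are $O(n^210^{4n})$ points $y=z_n(x)$ with $|x|\le n$, and $e^{10}>10^4$. A union bound and the Borel--Cantelli lemma finish the proof.
\end{proof}

In Sections \ref{sec:detours} and \ref{sec:paths}, we fix $\eta$ and $A$ so that Lemma \ref{lem:scales} applies to regularity with $\beta=1/2$.

\section{Cheap detours occur almost everywhere along a geodesic}
\label{sec:detours}

Let $P\colon[0,T]\to\CC$ be a simple path of finite length. A \emph{left $\eps$-detour} with \emph{span} $[a,b]\subseteq(0,T)$, where $a<b$, is a simple path from $P(a)$ to $P(b)$ with interior in $U(P)$ and length at most $(1+\eps)(b-a)$. Let $Z_{\eps,\rho}(P)$ be the set of $t\in(0,T)$ which lie in no such span of length less than $\rho$. This section is devoted to the following result.

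\begin{proposition}
\label{prop:all}
Almost surely, for every simple piecewise geodesic path $P$ and all $\eps,\rho>0$, the set $Z_{\eps,\rho}(P)$ has Lebesgue measure zero.
\end{proposition}

We first reduce it to the case of a single geodesic.

\begin{proposition}
\label{prop:fixed}
Fix $\eps\in(0,1)$, and let $P$ be the geodesic between two fixed distinct points. Almost surely, $Z=\bigcup_{\rho>0}Z_{\eps,\rho}(P)$ has Lebesgue measure zero.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:all} assuming Proposition \ref{prop:fixed}]
Almost surely, all geodesics between rational points are unique and satisfy Proposition \ref{prop:fixed} for every $\eps$, in both orientations. Short detours stay near their endpoints, so the claim is local. We may therefore assume that $P$ is a geodesic. It is enough to treat an interval $[s,t]\subseteq(0,T)$ so short that $t-s<\rho/2$ and the metric ball of radius $3(t-s)$ about $P(s)$ misses the closing arc.

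For small $\delta>0$, take rational points $u,v\in U(P)$ within distance $\delta$ of $P(s),P(t)$, and let $R$ be the geodesic from $u$ to $v$. If $R$ meets $P$, then by uniqueness it follows $P$ between its first and last visits. Extend $R$ by shortest paths from $u$ and $v$ to $P$. This gives a path from $P(s')$ to $P(t')$, with $|s'-s|,|t'-t|\le2\delta$, of length at most $t'-s'+8\delta$. It consists of at most two excursions into $U(P)$ and at most one segment common to $R$ and $P$. The spans of these pieces cover $[s',t']$.

Each piece is at least as long as its span, so each exceeds its span by at most $8\delta$. An excursion whose span has length at least $8\delta/\eps$ therefore contains a left $\eps$-detour with that span. Near an interior point of the common segment, the left side of $P$ is one of the two sides of $R$. So almost no time in that segment belongs to $Z_{\eps,\rho}(P)$. Thus $\Leb(Z_{\eps,\rho}(P)\cap[s,t])\le4\delta+16\delta/\eps$, and we let $\delta\to0$.
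\end{proof}

For the rest of the section, $P\colon[0,T]\to\CC$, $\eps$ and $Z$ are as in Proposition \ref{prop:fixed}, and $U=U(P)$. We call a time $t$ \emph{$(M,\delta)$-exposed} if there are $0\le a<b\le T$, a simple path $E$ from $P(a)$ to $P(b)$ with interior disjoint from $P$, and a point $x\in E\cap U$ such that
\begin{equation}
\label{eq:exposed}
\len(E)\le b-a+\min\{\eps(b-a),\delta\},\qquad D(x,P(t))\le\min\{M(b-a),\delta\}.
\end{equation}

\subsection{Typical times in $Z$ are not exposed}

\begin{lemma}
\label{lem:density}
Almost surely, for every $M$ and almost every $t\in Z$, there is $\delta>0$ such that $t$ is not $(M,\delta)$-exposed.
\end{lemma}

\begin{proof}
Almost every $t\in Z$ is a density point of $Z_{\eps,\rho}(P)$ for some $\rho$. Suppose that such a $t$ is $(M,\delta_n)$-exposed for a sequence $\delta_n\to0$, with witnesses $a_n,b_n,E_n,x_n$. We may assume that $a_n\to a$ and $b_n\to b$.

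Suppose first that $a=b$. Since $P$ is a geodesic,
\[
|t-a_n|\le D(P(t),x_n)+\len(E_n)\le(M+2)(b_n-a_n).
\]
The paths $E_n$ shrink to $P(t)$, so they eventually miss the closing arc. As $x_n\in U$, they are then left $\eps$-detours, and $[a_n,b_n]$ is disjoint from $Z_{\eps,\rho}(P)$ for large $n$. By the display, this contradicts the density of $Z_{\eps,\rho}(P)$ at $t$.

Suppose now that $a<b$. Since $\len(E_n)\to b-a$ and $P$ is the unique geodesic between its endpoints, $E_n$ converges uniformly to $P|_{[a,b]}$. In particular $t\in[a,b]$. Fix $[a',b']\subseteq(a,b)$. For large $n$, the smallest subpath of $E_n$ containing $x_n$, $E_n(a'-a)$ and $E_n(b'-a)$ misses both $P$ and the closing arc, so it lies in $U$. Join the last two of these points to $P$ by shortest paths and erase loops. We obtain simple paths with interior in $U$, whose spans tend to $[a',b']$ and whose lengths tend to $b'-a'$. Hence $(a,b)$ is disjoint from $Z_{\eps,\rho}(P)$, which again contradicts the density at $t$.
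\end{proof}

\subsection{Exposing a time without moving the geodesic}
Choose constants $\Lambda>0$, $\kappa\in(0,1)$ and $M$ by requiring
\[
n_0Ae^{-\xi\Lambda}\le1/4,\qquad e^{2\xi\kappa}\le1+\eps,\qquad M=2A^2e^{\xi(\Lambda+2)}.
\]

\begin{lemma}
\label{lem:modify}
Suppose that $(z,r)$ is regular, that $P$ meets $B_r(z)$, and that the closing arc misses $B_{11r}(z)$. Then there are a set $J$ and an interval $I\subseteq[-1,\Lambda]$ of length $\kappa$ such that, for all $\lambda\in I$, the following hold for the field $h-\lambda\varphi_J$.
\begin{enumerate}
\item The path $P$ is a geodesic, with the same parametrisation and the same set $Z$ as for $h$.
\item Every $t$ with $P(t)\in B_r(z)$ is $(M,\delta)$-exposed, where $\delta$ is the diameter of $B_{11r}(z)$ for this field.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\{j:\oB_{4\eta r}(x_j)\subseteq U\}$ and $\varphi=\varphi_J$. Write $D_\lambda$ and $\len_\lambda$ for distance and length under $h-\lambda\varphi$. As $\varphi$ vanishes near $P$, the parametrisation of $P$ and the lengths of all short detours do not depend on $\lambda$. Hence neither does $Z$. Put
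\[
\lambda_*=\sup\{\lambda: P\text{ is a $D_\lambda$-geodesic}\}\ge0.
\]
By monotonicity and continuity, $P$ is a $D_\lambda$-geodesic for all $\lambda\le\lambda_*$.

We claim that $\lambda_*\le\Lambda$. Fix $t$ with $P(t)\in B_r(z)$. The circle $\partial B_{3r}(z)$ separates $P(t)$ from the closing arc. By Proposition \ref{prop:classical}(4), it has an arc in $\overline U$ running from $P[0,t]$ to $P[t,T]$. Let $u$ be the last point of this arc within Euclidean distance $5\eta r$ of $P[0,t]$. Let $v$ be the first point, starting from $u$, within Euclidean distance $5\eta r$ of $P[t,T]$. If $u\ne v$, then every point $y$ of the arc from $u$ to $v$ has $B_{5\eta r}(y)\subseteq U$. So this subarc is covered by the balls $B_{\eta r}(x_j)$ with $j\in J$, and (R3) gives
\[
D_\Lambda(u,v)\le n_0Ae^{-\xi\Lambda}\ell\le\ell/4.
\]
This bound is trivial if $u=v$. By (R1), there are $a\le t\le b$ with $P(a),P(b)\notin B_{2r}(z)$ and $D_\Lambda(P(a),P(b))\le3\ell/4$. But $b-a\ge2\ell$, so $P$ is not a $D_\Lambda$-geodesic. This proves the claim.

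Set $I=[\lambda_*-\kappa,\lambda_*]$, so that (1) holds, and let $\mu=\lambda_*+\kappa$. A $D_\mu$-geodesic from $P(0)$ to $P(T)$ has length less than $T$. Only finitely many of its excursions away from $P$ meet $\supp\varphi$. The pieces between them have their original lengths, so each is at least as long as the segment of $P$ with the same endpoints. Therefore one of these excursions, say $E$, with endpoints $P(a),P(b)$ and $a<b$, satisfies
\[
\len_\mu(E)<b-a.
\]
Choose $x\in E\cap\supp\varphi\subseteq U$. We check \eqref{eq:exposed} for $\lambda\in I$ and any $t$ with $P(t)\in B_r(z)$.

First, $\len_\lambda(E)\le e^{2\xi\kappa}\len_\mu(E)\le(1+\eps)(b-a)$. Next, $E$ is a $D_\mu$-geodesic and $D_\mu\le D_\lambda$, so its $D_\mu$-length inside $\supp\varphi$ is at most $\delta$. Hence $\len_\lambda(E)\le b-a+\eps\delta$. Clearly $D_\lambda(x,P(t))\le\delta$.

Finally, $E$ travels from some $B_{3\eta r}(x_j)$ with $j\in J$ to the outside of $B_{4\eta r}(x_j)$. By (R2),
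\[
b-a\ge e^{-\xi(\Lambda+1)}\ell/A.
\]
The geodesic $P$ visits $\partial B_r(z)$ both before and after time $t$, and by (R1) these visits are at most $A\ell$ apart. Using (R1) again, $D(P(t),x)\le2A\ell$. As $\lambda\ge-1$, we get $D_\lambda(P(t),x)\le2Ae^{\xi}\ell\le M(b-a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
For $k\in\NN$ and $z\in(r_k/10)\ZZ^2$, let $Z^{k,z}=\{t\in Z:z_k(P(t))=z\}$. Define
\begin{align*}
W_{k,z}&=T^{-1}\Leb(Z^{k,z})\,\one\{(z,r_k)\text{ is regular and }B_{11r_k}(z)\text{ misses the closing arc}\},\\
X_{k,z}&=T^{-1}\Leb\{t\in Z^{k,z}: t\text{ is }(M,\diam B_{11r_k}(z))\text{-exposed}\}.
\end{align*}
Both are functions of $h$ modulo constants. For fixed $\lambda$ and $J$, the geodesic for $h-\lambda\varphi_J$ between our two points is a.s.\ unique, by absolute continuity. So Lemma \ref{lem:modify} and Fubini's theorem show that almost surely
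\[
\kappa W_{k,z}(h)\le\sum_J\int_{-1}^{\Lambda}X_{k,z}(h-\lambda\varphi_J)\,\one\{|(h,\varphi_J)_\nabla|\le A\}\,d\lambda.
\]
By \eqref{eq:CM}, $\EE W_{k,z}\le C\,\EE X_{k,z}$, with $C$ independent of $k$ and $z$. Hence
\begin{equation}
\label{eq:average}
\EE\Big[\frac1n\sum_{k=1}^n\sum_zW_{k,z}\Big]\le C\,\EE\Big[\frac1n\sum_{k=1}^n\sum_zX_{k,z}\Big].
\end{equation}
We have $\sum_zX_{k,z}\le1$, and this sum tends to $0$ almost surely as $k\to\infty$ by Lemma \ref{lem:density}. So the right side of \eqref{eq:average} tends to $0$. On the other hand, each $t\in Z$ has $P(t)$ off the closing arc, and by Lemma \ref{lem:scales} it is counted in $\sum_zW_{k,z}$ for a set of $k$ of lower density at least $1/2$. By Fatou's lemma, the left side has limit inferior at least $\frac12\EE[T^{-1}\Leb(Z)]$. Thus $\Leb(Z)=0$ almost surely.
\end{proof}

\section{Constructing short paths on one side of a geodesic}
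\label{sec:paths}

We now assemble the detours into a single path.

\begin{proposition}
\label{prop:bypass}
Almost surely, the following holds. Let $P\colon[0,T]\to\CC$ be a simple piecewise geodesic path, let $G$ be an open set containing its interior, and let $\eps>0$. Then there is a simple path from $P(0)$ to $P(T)$ of length at most $T+\eps$ whose interior lies in $G\cap U(P)$.
\end{proposition}

The gaps between detours are handled by the next lemma. We state it for general continua, since it is also needed for Theorem \ref{thm:2}.

\begin{lemma}
\label{lem:enclose}
Almost surely, for every continuum $K$ with more than one point and every bounded open set $V$, there is an open set $O$ such that
\[
K\cap V\subseteq O\subseteq V,\qquad \partial O\cap\partial V\subseteq K,\qquad \cH^1(\partial O\cap V)\le4A\,\cH^1(K\cap V).
\]
\end{lemma}

\begin{proof}
For $j\in\ZZ$, let $V_j$ be the compact set of points of $V$ whose Euclidean distance to $\partial V$ lies in $[2^{-j-1},2^{-j}]$. Put $V_j^+=V_{j-1}\cup V_j\cup V_{j+1}$. By Lemma \ref{lem:scales}, each $x\in K\cap V_j$ lies in $B_r(z)$ for a regular pair with $B_{8r}(z)\subseteq V_j^+$ and $K\not\subseteq B_{2r}(z)$. The $1$-Lipschitz function $D(\cdot,\oB_r(z))$ takes every value in $[0,\ell)$ on $K\cap B_{2r}(z)$, because $K$ is connected. So $\ell(z,r)\le\cH^1(K\cap B_{2r}(z))$.

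By compactness and the Vitali lemma, we can select finitely many of these pairs such that the balls $B_{2r}(z)$ are disjoint and the balls $B_{6r}(z)$ cover $K\cap V_j$. For each selected pair, take the loop from (R4) and the component of its complement containing $B_{7r}(z)$. These loops have total length at most $A\,\cH^1(K\cap V_j^+)$.

Let $O$ be the union of all these components over all $j$. The family is locally finite in $V$, so $\partial O\cap V$ is contained in the union of the loops. Each point lies in at most four of the sets $V_j^+$, which gives the length bound. Every component meets $K$, and their Euclidean diameters tend to $0$ as $j\to\infty$. So they accumulate on $\partial V$ only at points of $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bypass}]
Write $U=U(P)$. By Proposition \ref{prop:all} and the Vitali covering theorem, there are left $\eps$-detours $E_1,\dots,E_m$ with disjoint spans $I_1,\dots,I_m$ of total length at least $T-\eps$. We may take them short enough to lie in $G$. Let $R_j$ be the component of $\overline U\setminus E_j$ containing the interior of $P|_{I_j}$.

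Let $F$ be $(0,T)$ minus the interiors of the spans. Choose a bounded open set $V\subseteq G$ which contains $P(F)$, misses the closing arc, and satisfies $\cH^1(P\cap V)\le2\eps$. Let $O$ be given by Lemma \ref{lem:enclose} for $K=P$, and set
\[
W=(O\cap\overline U)\cup R_1\cup\dots\cup R_m.
\]
This set is relatively open in $\overline U$, contains the interior of $P$, and misses the closing arc. Let $\Sigma$ be its relative boundary. Since $\partial O\cap\partial V\subseteq P$, we have
\[
\Sigma\subseteq\{P(0),P(T)\}\cup\Big(U\cap\big((\partial O\cap V)\cup E_1\cup\dots\cup E_m\big)\Big).
\]
In particular $\cH^1(\Sigma)\le(1+\eps)T+8A\eps$.

The set $\Sigma$ separates $P(T/2)$ from the interior of the closing arc in $\overline U$, and it meets $\partial U$ only at $P(0)$ and $P(T)$. By Proposition \ref{prop:classical}(4), it contains a continuum through both of these points. By Proposition \ref{prop:classical}(1), it contains a simple path between them. The interior of this path lies in $G\cap U$, and $\eps$ was arbitrary.
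\end{proof}

\section{Estimates for the set of nearly geodesic points}
\label{sec:dimension}

In this section $\gamma<2$. For $\eps\in(0,1/2)$ and $\rho>0$, let $N_{\eps,\rho}$ be the set of points $x$ for which there is a $1$-Lipschitz path $Q\colon[-\rho,\rho]\to(\CC,D)$ with
\begin{equation}
\label{eq:N}
Q(0)=x,\qquad D(Q(-a),Q(b))\ge(1-\eps)(a+b)\quad\text{for all }a,b\in[0,\rho].
\end{equation}
This set is closed by the Arzel\`a--Ascoli theorem. Our aim is the following bound.

\begin{proposition}
\label{prop:dim}
For every $\theta>0$ there is $\eps>0$ such that almost surely $\cH^{1+\theta}(N_{\eps,\rho})=0$ for all $\rho>0$.
\end{proposition}

\subsection{Gates}
A \emph{crossing} is a path in $\An$ joining its two boundary circles. Its \emph{excess} is its length minus the $D(\cdot,\cdot\,;\An')$-distance between its endpoints. We call $(z,r)$ \emph{$(L,\delta,\sigma)$-gated} if there are points $g_1,\dots,g_L\in\An\cap(z+r\mathbb{Q}^2)$ such that every crossing of excess at most $\sigma\ell$ comes within $D(\cdot,\cdot\,;\An')$-distance $\delta\ell$ of one of them. The \emph{gates} are the first such list in a fixed enumeration. The event and the gates are determined by $h|_{\An'}$ modulo constants.

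\begin{lemma}
\label{lem:gates}
For every $p<1$ there is $L\in\NN$ such that, for every $\delta>0$, there is $\sigma\in(0,\delta)$ for which each pair is $(L,\delta,\sigma)$-gated with probability at least $p$.
\end{lemma}

\begin{proof}
By scaling, take $(z,r)=(0,1)$. Put $s=D(\partial B_5(0),\partial\An)/4$. Every crossing of excess zero contains a subpath of length $s$ meeting $\partial B_5(0)$, and this subpath is a $D$-geodesic. The $D$-geodesics of length $s$ meeting $\partial B_5(0)$ form a compact family. By Proposition \ref{prop:sub}(2), each of them has a neighbourhood in this family whose members all pass through its midpoint. So almost surely some finite subset of the interior of $\An$ meets every crossing of excess zero.

By the Arzel\`a--Ascoli theorem, for each $\delta$ every crossing of small enough excess passes within distance $\delta\ell/2$ of this finite set. We can then move its points slightly to make them rational. Thus almost surely there is a random $L$ such that, for every $\delta$, the pair is gated for all small $\sigma$. Choose a deterministic $L$ that works with probability greater than $p$, and then choose $\sigma$.
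\end{proof}

The order of the following choices matters. Fix $\beta\in(0,1/4)$, and let $p$ be given by Lemma \ref{lem:scales}. Choose $\eta,A$ so that regularity has probability at least $(1+p)/2$, and choose $L$ from Lemma \ref{lem:gates} for the same probability. Then fix $m\in\NN$, put $\delta=10^{-4m}$, take the corresponding $\sigma$, and put $\eps=\sigma/(2A)$. We call a pair \emph{good} if it is regular and $(L,\delta,\sigma)$-gated. Note that $A$ and $L$ do not depend on $m$.

\begin{lemma}
\label{lem:through}
Let $(z,r)$ be good with $\diam\oB_{10r}(z)<\rho/2$. Then $N_{\eps,\rho}\cap B_r(z)$ has diameter at most $5A\ell$. For each point $x$ of this set there are gates $g,g'$ with
\[
D(g,x)+D(x,g')\le D(g,g')+5\delta\ell.
\]
\end{lemma}

\begin{proof}
Take $Q$ as in \eqref{eq:N}. Its endpoints lie outside $\oB_{10r}(z)$. Let $-a<0<b$ be the times nearest to $0$ at which it hits $\partial B_{10r}(z)$. By \eqref{eq:N} and (R1), $a+b\le2A\ell$. Together with (R1), this gives the diameter bound.

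By the triangle inequality, the duration of any subpath of $Q|_{[-a,b]}$ exceeds the distance between its endpoints by at most $\eps(a+b)\le\sigma\ell$. So both $Q|_{[-a,0]}$ and $Q|_{[0,b]}$ contain a crossing of excess at most $\sigma\ell$. They come within distance $\delta\ell$ of gates $g$ and $g'$, say at times $-a'$ and $b'$. Then
\[
D(g,x)+D(x,g')\le a'+b'+2\delta\ell\le D(g,g')+4\delta\ell+\sigma\ell.\qedhere
\]
\end{proof}

\subsection{The estimate for one step}
All pairs below have the form $(z,r_k)$ with $z\in(r_k/10)\ZZ^2$. Consider good pairs $(z,r)=(z,r_k)$ and $(z',r')=(z',r_{k'})$ with $k'\ge k+m$. Write $\ell,\ell'$ for their length scales and $B'=\oB_{r'}(z')$. We say that the second is a \emph{child} of the first if $|z-z'|\le r/5$ and the first has gates $g,g'$ with
\begin{equation}
\label{eq:child}
D(g,B')+D(g',B')\le D(g,g';\CC\setminus B')+5\delta\ell.
\end{equation}
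In this case $\oB_{11r'}(z')\subseteq B_{r/2}(z)$. The event of being a child is determined by $h$ outside $\oB_{r'/2}(z')$, modulo constants.

\begin{lemma}
\label{lem:step}
There is $C_1\ge1$, not depending on $m$, with the following property. Fix $(z,r_k)$ and $k'\ge k+m$. Let $F\ge0$ be determined by $h$ outside $\oB_{r_k/2}(z)$, modulo constants. Then
\[
\EE\Big[F\sum_{z'}\frac{\ell'}{\ell}\,\one\{(z',r_{k'})\text{ is a child of }(z,r_k)\}\Big]\le C_1\,10^{4(k'-k-m)}\,\EE F.
\]
\end{lemma}

\begin{proof}
We may assume that $F$ vanishes unless $(z,r)$ is good. There are $O(10^{4(k'-k)})$ possible points $z'$. So the terms with $\ell'<5\delta\ell$ contribute $O(10^{4(k'-k-m)})\EE F$.

For the other terms, fix one of the $L^2$ choices of indices for the gates $g,g'$. Suppose that $(z',r')$ is good, that \eqref{eq:child} holds, and that $\ell'\ge5\delta\ell$. Let $\psi'$ be the function $\psi$ associated to $(z',r')$, and choose $\lambda>0$ with $Ae^{-\xi\lambda}\le1/2$. Shortest paths from $g$ and from $g'$ to $B'$ hit the loop in (R4) with at least $\ell'$ of their length still to go. Joining them along this loop gives
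\[
D_{h-\lambda\psi'}(g,g')\le D(g,B')+D(g',B')-2\ell'+\ell'/2<D(g,g';\CC\setminus B').
\]
Paths avoiding $\oB_{9r'}(z')$ have the same length for both fields. So every $D_{h-\lambda\psi'}$-geodesic from $g$ to $g'$ meets this ball. Define
\[
H_{z'}(h)=D\big(\partial B_{9r'}(z'),\partial B_{10r'}(z')\big)\,\one\{\text{every geodesic from $g$ to $g'$ meets }\oB_{9r'}(z')\}.
\]
The first factor is unchanged by subtracting $\lambda\psi'$, and it is at least $\ell'/A$ by (R2). Thus $\ell'\le A\,H_{z'}(h-\lambda\psi')$.

The quantities $F,\ell,g,g'$ are also unchanged by this subtraction. By (R5) and \eqref{eq:CM}, the terms under consideration contribute at most
\[
C\,\EE\Big[F\,\ell^{-1}\sum_{z'}H_{z'}(h)\Big],
\]
where $C$ depends only on $A$ and $\gamma$. Fix any geodesic from $g$ to $g'$. It spends length at least $H_{z'}$ in $\oB_{10r'}(z')$, and these balls have bounded overlap. So $\sum_{z'}H_{z'}$ is at most a universal constant times $D(g,g')$, and $D(g,g')\le A\ell$ by (R1).
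\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Let $\chi$ be as in Proposition \ref{prop:sub}. Choose first $\beta$ and then $m$ so that
\[
(2\cdot10^4)^\beta\le10^{\theta\chi/8},\qquad(2C_1)^{1/m}\le10^{\theta\chi/8}.
\]
Fix a pair $(w_0,r_{k_0})$. An \emph{$n$-chain} is a sequence of good pairs $(w_0,r_{k_0}),\dots,(w_j,r_{k_j})$, each a child of the previous one, such that
\[
n/2\le k_j\le n,\qquad\sum_{i=1}^{j}(k_i-k_{i-1}-m)\le\beta n.
\]
Let $S_n$ be the sum of $\ell(w_j,r_{k_j})/\ell(w_0,r_{k_0})$ over all $n$-chains. We have $j\le n/m$, so there are at most $2^{n/m+\beta n+1}$ possible sequences $(k_i)$. The conditions on a chain up to index $i$, and the ratio $\ell(w_i,r_{k_i})/\ell(w_0,r_{k_0})$, are determined by $h$ outside $\oB_{r_{k_i}/2}(w_i)$, modulo constants. Applying Lemma \ref{lem:step} repeatedly gives
\[
\EE S_n\le2(2C_1)^{n/m}(2\cdot10^4)^{\beta n}\le2\cdot10^{\theta\chi n/4}.
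\]
By the Borel--Cantelli lemma, almost surely, for every initial pair we have $S_n\le10^{\theta\chi n/2}$ for all large $n$.

Now fix $\rho$ and a good initial pair with $\diam\oB_{10r_{k_0}}(w_0)<\rho/2$. Put
\[
Y=\{x\in N_{\eps,\rho}:z_{k_0}(x)=w_0\}.
\]
By Lemma \ref{lem:scales}, countably many sets of this form cover $N_{\eps,\rho}$. For $x\in Y$, let $k_i$ be the least $k\ge k_{i-1}+m$ for which $(z_k(x),r_k)$ is good, and stop at the last $k_j\le n$. By Lemma \ref{lem:through}, each of the resulting pairs is a child of the previous one. By Lemma \ref{lem:scales}, they form an $n$-chain for all large $n$, uniformly in $x\in Y$.

Thus $Y$ is covered by the sets $N_{\eps,\rho}\cap B_{r_{k_j}}(w_j)$ attached to the last pairs of the $n$-chains. Each has diameter at most $5A\ell(w_j,r_{k_j})$. Also $\ell(w_j,r_{k_j})\le C10^{-\chi n}$ by Proposition \ref{prop:sub}(1), since $k_j\ge n/2$. So the sum of the $(1+\theta)$-th powers of the diameters is at most $C'10^{-\theta\chi n}S_n$, where the random constant $C'$ does not depend on $n$. This tends to zero.
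\end{proof}

\section{Proofs of the main results}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The first assertion is Proposition \ref{prop:bypass}, applied to $P$ and to its reversal. For the second, take a geodesic from $z$ to $w$. If it meets $P$ more than once, let $P(a)$ and $P(b)$ be its first and last points on $P$. Replace the part between them by a path from Proposition \ref{prop:bypass}, applied to the segment of $P$ between $a$ and $b$, with $G$ disjoint from the rest of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(1) For finite binary words $\tau$, we construct simple piecewise geodesic paths $Q_\tau$ and bounded open sets $G_\tau\supseteq Q_\tau$. Begin with a geodesic from $z$ to $w$ and any bounded neighbourhood of it. Given $Q_\tau$ and $G_\tau$, put $Q_{\tau0}=Q_\tau$. To define $Q_{\tau1}$, apply Proposition \ref{prop:bypass} and trim the two ends of the resulting path, which makes it disjoint from $Q_\tau$. Then replace it by a fine piecewise geodesic approximation and erase loops.

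In this way we obtain $Q_{\tau1}\subseteq G_\tau\setminus Q_\tau$ of length at most $\len(Q_\tau)+\eps2^{-|\tau|-1}$, with endpoints within distance $\eps2^{-|\tau|-1}$ of those of $Q_\tau$. Choose $G_{\tau0}$ and $G_{\tau1}$ with disjoint closures contained in $G_\tau$. Along each infinite word, the Arzel\`a--Ascoli theorem gives a subsequential limit path. It has length at most $D(z,w)+\eps$ and has the required endpoints. Different words give disjoint paths.

(2) Let $K$ have $\sigma$-finite measure. Only countably many disjoint paths can meet $K$ in positive measure. So by (1), there is a path $Q$ of length at most $D(z,w)+\eps$, with $\cH^1(Q\cap K)=0$, which joins $z$ to $w$ up to two gaps of size at most $\eps/4$. Repeat this inside each gap, so that stage $j$ leaves at most $2^j$ gaps of size at most $\eps4^{-j}$, and each of them is next filled by a path of length at most $2\eps4^{-j}$.

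The paths used have total length at most $D(z,w)+3\eps$. The closure of their union is a continuum containing $z$ and $w$. For every $j$, the points added by taking the closure are covered by $2^j$ balls of radius $O(\eps4^{-j})$, so they form an $\cH^1$-null set. Now apply Proposition \ref{prop:classical}(1).

(3) Let $K$ be a continuum of finite measure with more than one point, and let $z,w\notin K$. By (2), there is a path $Q$ from $z$ to $w$ of length at most $D(z,w)+\eps$ such that $F=Q\cap K$ is $\cH^1$-null. We may assume that $F$ is nonempty. Put $V=\{x:D(x,F)<s\}$. As $s\to0$, we have $\cH^1(K\cap V)\to0$. By Proposition \ref{prop:classical}(2), $K\cap\partial V$ is finite for almost every $s$. For such $s$, Lemma \ref{lem:enclose} gives an open set $O\supseteq F$ such that $\partial O\cap K$ is finite, and $\cH^1(\partial O)\to0$ as $s\to0$.

Let $\Omega$ be the closure of the union of the finitely many components of $O$ that meet $F$. Let $\Omega_1,\dots,\Omega_q$ be the components of the complement of the unbounded component of $\CC\setminus\Omega$. These are disjoint compact sets, each meets $K$, and their interiors cover $F$. By Proposition \ref{prop:classical}(5), each $\partial\Omega_i$ is a continuum, and it is contained in $\partial O$. For small $s$, each $\partial\Omega_i$ thus has small diameter. Since $\Omega_i$ lies in the convex hull of its boundary and meets $K$, it then contains neither $z$ nor $w$.

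Follow $Q$, and whenever it hits some $\Omega_i$, move along $\partial\Omega_i$ to the last point of $Q$ in $\Omega_i$. By Proposition \ref{prop:classical}(1), the new path can be taken to have length at most $\len(Q)+\cH^1(\partial O)$. It meets $K$ only in the finite set $\partial O\cap K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
(1) Put $N=\bigcap_\eps\bigcup_\rho N_{\eps,\rho}$, over rational $\eps\in(0,1/2)$ and $\rho>0$. By Proposition \ref{prop:dim}, $N$ has dimension at most one. By Proposition \ref{prop:classical}(3), every path of finite length is in $N$ at almost every time. In particular, the dimension equals one.

(2) Take $\eps$ from Proposition \ref{prop:dim}. Fix $z\ne w$, and put $d=D(z,w)$, $\rho=d/10$ and $c=\eps d/30$. The set
\[
K=\{x\in N_{\eps,\rho}:\rho/2\le D(z,x)\le2d,\ D(w,x)\ge\rho/2\}
\]
is compact, misses $z$ and $w$, and has dimension at most $1+\theta$.

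Let $Q\colon[0,T]\to\CC$ be a simple path from $z$ to $w$ with $T\le d+c$. For $I=[a,b]$, put $e(I)=b-a-D(Q(a),Q(b))$. The sum of $e(I)$ over any disjoint intervals is at most $c$. By the Vitali lemma, the intervals with $e(I)>\eps|I|$ cover a set of measure at most $3c/\eps=d/10$. Every other time $t\in[\rho,T-\rho]$ has $Q(t)\in K$. Hence $\cH^1(Q\cap K)\ge d/2$. Since every path contains a simple path with the same endpoints, $K$ is neither negligible nor metrically removable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
With distances divided by $n^{1/4}$, the quadrangulations converge in law, in the Gromov--Hausdorff sense, to a multiple of the Brownian map \cite{LG13,Mie13}. We may assume that the convergence is almost sure. Up to a constant factor, the limit is the unit area $\sqrt{8/3}$-LQG sphere with the metric considered here \cite{MS21,GM21}. Embed it by sending three independent uniform points to $0,1,\infty$. By \cite{AHS17}, on each bounded open set at positive distance from $0$ and $1$, its field modulo constants is absolutely continuous with respect to the whole-plane GFF.

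The proofs of Proposition \ref{prop:bypass} and Theorem \ref{thm:2}(1) take place in an arbitrarily small neighbourhood of the initial geodesic. They use only Proposition \ref{prop:all} and the existence of arbitrarily small regular pairs around each point, and both properties are local. So they apply to any geodesic of the sphere which avoids the marked points. A geodesic has zero area, by the volume bounds of \cite{AFS20}, and so the geodesic between two further uniform points a.s.\ avoids them. Such pairs of points are dense, so Theorem \ref{thm:2}(1) holds on the sphere.

Take a finite $\eps/10$-net of pairs of distinct points. For each pair choose $k$ disjoint paths as in Theorem \ref{thm:2}(1), with error $\eps/10$. For some $s>0$, the $k$ paths of each pair are at mutual distances at least $s$. Mark finitely many points on each path, at spacing less than $s/10$. Transfer them to the quadrangulation by a correspondence of vanishing distortion, and join consecutive vertices by graph geodesics. For large $n$, this gives the paths in (1).

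For (2), apply (1) with parameters $k'$ and $\eps'$. One of the $k'$ paths uses at most $An^{1/4}/k'$ altered edges. After joining it to $u$ and $v$, we see that the distance increases by at most $(\eps'+2A\eps'+A^2/k')n^{1/4}$. Take $k'$ large and $\eps'$ small.
\end{proof}

\section{Open questions}

Our proof of Theorem \ref{thm:1} gives no rate. Heuristically, at each scale a fraction of order $\eps$ of a geodesic has an $\eps$-detour, so about $1/\eps$ scales should be needed to leave it entirely.

\begin{question}
Is the extra length needed to follow a geodesic while staying at distance $\delta$ from it of order $1/\log\delta^{-1}$?
\end{question}

The proof of Theorem \ref{thm:3} uses the H\"older continuity of $D$, which fails at $\gamma=2$.

\begin{question}
Does Theorem \ref{thm:3} hold for critical LQG?
\end{question}

\begin{thebibliography}{DFGPS20}
\small
\bibitem[AFS20]{AFS20} M.~Ang, H.~Falconet and X.~Sun. Volume of metric balls in Liouville quantum gravity. \emph{Electron. J. Probab.} 25 (2020).
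\bibitem[AHS17]{AHS17} J.~Aru, Y.~Huang and X.~Sun. Two perspectives of the 2D unit area quantum sphere and their equivalence. \emph{Comm. Math. Phys.} 356 (2017).
\bibitem[AT04]{AT04} L.~Ambrosio and P.~Tilli. \emph{Topics on Analysis in Metric Spaces}. Oxford University Press, 2004.
\bibitem[Bha24]{Bha24} M.~Bhatia. The metric removability of interfaces in the directed landscape. arXiv:2404.02862.
\bibitem[BK25]{BK25} M.~Bhatia and K.~Kavvadias. Strong confluence of geodesics in Liouville quantum gravity. arXiv:2512.09219.
\bibitem[BSS14]{BSS14} R.~Basu, V.~Sidoravicius and A.~Sly. Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.
\bibitem[DDDF20]{DDDF20} J.~Ding, J.~Dub\'edat, A.~Dunlap and H.~Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132 (2020).
\bibitem[DFGPS20]{DFGPS20} J.~Dub\'edat, H.~Falconet, E.~Gwynne, J.~Pfeffer and X.~Sun. Weak LQG metrics and Liouville first passage percolation. \emph{Probab. Theory Related Fields} 178 (2020).
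\bibitem[DG23]{DG23} J.~Ding and E.~Gwynne. Uniqueness of the critical and supercritical Liouville quantum gravity metrics. \emph{Proc. Lond. Math. Soc.} 126 (2023).
\bibitem[DG24]{DG24} J.~Ding and E.~Gwynne. The critical Liouville quantum gravity metric induces the Euclidean topology. \emph{Front. Math.} 19 (2024).
\bibitem[DOV22]{DOV22} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022).
\bibitem[DZ21]{DZ21} D.~Dauvergne and L.~Zhang. Disjoint optimizers and the directed landscape. arXiv:2102.00954.
\bibitem[Fed69]{Fed69} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.
\bibitem[GM19]{GM19} E.~Gwynne and J.~Miller. Metric gluing of Brownian and $\sqrt{8/3}$-Liouville quantum gravity surfaces. \emph{Ann. Probab.} 47 (2019).
\bibitem[GM20a]{GM20a} E.~Gwynne and J.~Miller. Local metrics of the Gaussian free field. \emph{Ann. Inst. Fourier} 70 (2020).
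\bibitem[GM20b]{GM20b} E.~Gwynne and J.~Miller. Confluence of geodesics in Liouville quantum gravity for $\gamma\in(0,2)$. \emph{Ann. Probab.} 48 (2020).
\bibitem[GM21]{GM21} E.~Gwynne and J.~Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223 (2021).
\bibitem[HM22]{HM22} L.~Hughes and J.~Miller. Equivalence of metric gluing and conformal welding in $\gamma$-Liouville quantum gravity for $\gamma\in(0,2)$. arXiv preprint, 2022.
\bibitem[Kir94]{Kir94} B.~Kirchheim. Rectifiable metric spaces: local structure and regularity of the Hausdorff measure. \emph{Proc. Amer. Math. Soc.} 121 (1994).
\bibitem[LG13]{LG13} J.-F.~Le Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41 (2013).
\bibitem[Mie13]{Mie13} G.~Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210 (2013).
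\bibitem[MQ20a]{MQ20a} J.~Miller and W.~Qian. The geodesics in Liouville quantum gravity are not Schramm--Loewner evolutions. \emph{Probab. Theory Related Fields} 177 (2020).
\bibitem[MQ20b]{MQ20b} J.~Miller and W.~Qian. Geodesics in the Brownian map: strong confluence and geometric structure. arXiv:2008.02242.
\bibitem[MS21]{MS21} J.~Miller and S.~Sheffield. Liouville quantum gravity and the Brownian map II: geodesics and continuity of the embedding. \emph{Ann. Probab.} 49 (2021).
\bibitem[New51]{New51} M.~H.~A.~Newman. \emph{Elements of the Topology of Plane Sets of Points}. 2nd ed., Cambridge University Press, 1951.
\bibitem[Pfe24]{Pfe24} J.~Pfeffer. Weak Liouville quantum gravity metrics with matter central charge $\mathbf{c}\in(-\infty,25)$. \emph{Probab. Math. Phys.} 5 (2024).
\end{thebibliography}

\end{document}
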